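# Unmeasured channels and the scalar and tensor resonances in $J/\psi$ radiative decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scalar and tensor poles in $J/\psi\to\gamma\pi\pi$ and $\gamma K\bar K$ have been extracted with unitary models in which the other final states are dropped or merged into one effective channel. We determine how many effective channels such an analysis needs. For $n$ measured channels, we prove that $n-1$ unmeasured ones reproduce almost every set of poles and complex residues, with one CDD pole per resonance. With $n$ unmeasured channels, every line shape with those poles and residues is reproduced as well. Both numbers are optimal and independent of the number of resonances. The $S$-wave amplitudes have no spurious poles on the proximal sheet, and can be chosen to have no poles on the physical sheet. The $D$-wave requires a positivity condition, which the three extracted tensor poles satisfy. We also show that the hierarchy between the $f_0(1710)$ and $f_0(1500)$ residues is compatible with any ratio of their couplings to $J/\psi\,\gamma$.

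## I. Introduction

Lattice calculations place the lightest glueball among the isoscalar scalar mesons between 1.5 and 2 GeV, and predict that it is copiously produced in radiative $J/\psi$ decays [1]. Identifying it requires the poles and couplings of several overlapping resonances. The main experimental input is the set of mass-independent partial waves for $\gamma\pi^0\pi^0$ and $\gamma K_S^0K_S^0$ published by BESIII [2].

Rodas *et al.* [3] described these waves with 14 $N/D$ models and found four scalar and three tensor poles. They found larger residues for the $f_0(1710)$ than for the $f_0(1500)$, and took this as a sign of a larger glueball component. Sarantsev *et al.* [4] included further reactions and obtained ten scalars from threshold upwards. More recently, Danilkin *et al.* [5] determined the two lightest tensor poles from all three multipoles together with scattering data, using two channels.

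All of these analyses must deal with open channels that are not measured. In Ref. [3], adding one unconstrained channel lowers $\chi^2/\text{dof}$ from 1.7–2 to 1.1–1.2. That channel is assumed to absorb all the missing ones; a similar device was used in Ref. [6]. If the assumption fails, unitarity imposes false relations among poles and residues, and varying the parametrization at a fixed number of channels need not reveal them. The fits also produce spurious poles, which have to be recognized by their instability. This problem persists in the survey of about 400 models in Ref. [7].

In this paper we settle the question of the number of channels, within a class of amplitudes where the number of scalar poles is under control. For $\pi\pi$ and $K\bar K$, two channels are too few. Three suffice for poles and residues, if the third opens below the fit region and has a nonresonant coupling to a measured channel. Four are necessary and sufficient for the full line shapes. The results are analytic: we perform no fit and do not update the pole values.

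The closest mathematical work we know is symmetric Darlington synthesis [8], which completes a *given* block of a symmetric $S$-matrix to a unitary one. Production data do not provide that block. Tangential Nevanlinna–Pick interpolation [9] prescribes complete coupling vectors, whereas here only some components are known and the rest must be chosen to respect time reversal. Amplitudes with pole parameters as input were built in Ref. [10], and the non-uniqueness of unitary matrices with given intensities is discussed in Ref. [11]. Our existence proof counts solutions modulo two, an idea familiar from pole placement in control theory [12].

Section II specifies the input and Section III the amplitudes. Sections IV, V and VI treat two, three and four channels. Section VII applies the results to the observed resonances, and Section VIII summarizes.

## II. The input

Consider one partial wave, with the kinematic factor $E_\gamma p^J$ removed. Its amplitudes in the $n\ge2$ measured channels form a vector $f(s)\in\mathbb C^n$, which we call the line shape. Near each of $N$ distinct poles,

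$$
f(s)\simeq\frac{r_R}{s_R-s},\qquad \operatorname{Im}s_R<0,\qquad r_R\in\mathbb C^n\setminus\{0\}. \tag{1}
$$

The overall complex size of $r_R$ depends on the source. Its direction $w_R=[r_R]\in\mathbb{CP}^{n-1}$ does not, and for $n=2$ it is the ratio of the $K\bar K$ and $\pi\pi$ residues.

We call $(s_R,w_R)_{R=1}^N$ the *pole data*. They form a manifold of real dimension $2nN$, and "almost all" will refer to Lebesgue measure on it. We assume nothing about the theory that generated them, which may have any number of channels. For applications we use the poles in Table I.

**Table I.** Poles $\sqrt{s_R}=M_R-i\Gamma_R/2$ of Ref. [3], in MeV. The fit region is 1–2.5 GeV.

| $S$-wave | $M_R$ | $\Gamma_R$ | $D$-wave | $M_R$ | $\Gamma_R$ |
|---|---|---|---|---|---|
| $f_0(1500)$ | $1450\pm10$ | $106\pm16$ | $f_2(1270)$ | $1268\pm8$ | $201\pm11$ |
| $f_0(1710)$ | $1769\pm8$ | $156\pm12$ | $f_2'(1525)$ | $1503\pm11$ | $84\pm15$ |
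| $f_0(2020)$ | $2038\pm48$ | $312\pm82$ | $f_2(1950)$ | $1955\pm75$ | $350\pm113$ |
| $f_0(2330)$ | $2419\pm64$ | $274\pm94$ | | | |

## III. Amplitude models

We add $h$ unmeasured channels, for a total of $M=n+h$. Subscripts $m$ and $u$ denote the measured and unmeasured blocks. The production amplitude is $a=D^{-1}\mathcal N$, with

$$
D(s)=C-G^T(H-s)^{-1}G-\Sigma(s),\qquad 
\mathcal N(s)=\beta(s)+G^T(H-s)^{-1}b . \tag{2}
$$

The matrices $C$ and $H$ are real and symmetric, of sizes $M$ and $N$, and $G$ is a real $N\times M$ matrix. Diagonalizing $H$ displays $N$ CDD poles [13]. The rotations $(H,G)\to(OHO^T,OG)$, with $O\in O(N)$, leave $D$ unchanged.

The function $\beta$ is holomorphic and *real*, meaning $\beta(s^*)=\beta(s)^*$. The vector $b\in\mathbb R^N$ describes direct production of the bare states [14]. For $b=0$, Eq. (2) is the CDD form of Ref. [3] without the term linear in $s$.

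The matrix $\Sigma$ is diagonal. With $k_i=\sqrt{s-4m_i^2}$, its entries are

$$
\Sigma_i=ik_i\quad(S\text{-wave}),\qquad
\Sigma_i=\frac{5y_i^2-6y_i^3+2y_i^4}{128\,m_i^3},\quad y_i=\frac{2m_i}{2m_i-ik_i}\quad(D\text{-wave}). \tag{3}
$$

Up to constants absorbed in $C$, these are the dispersive integrals of $k_i$ and $k_i^5/s^4$, the nominal phase spaces of Ref. [3] at $\alpha=s_L=0$. Unmeasured channels always have $\Sigma_i=ik_i$, as for two vector particles with no orbital angular momentum. Unitarity and time reversal hold exactly.

All thresholds lie below the fit region. Let $s_{\rm th}$ be the highest, and take principal square roots in $\mathcal C=\mathbb C\setminus(-\infty,s_{\rm th}]$. The upper half of $\mathcal C$ belongs to the physical sheet. The lower half is the proximal sheet for the whole fit region.

It is convenient to use the symmetric matrix

$$
L(s)=\begin{pmatrix}C-\Sigma(s)&-G^T\\-G&H-s\end{pmatrix}. \tag{4}
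$$

The upper left block of $L^{-1}$ is $D^{-1}$, and $a$ is the upper part of $L^{-1}(\beta,b)$. For $\operatorname{Im}s>0$, the imaginary part of $L$ is negative definite. Together with Schwarz reflection, this standard argument excludes complex poles on the physical sheet.

A resonance corresponds to a null vector $x_R=(v_R,\psi_R)$ of $L(s_R)$:

$$
G^T\psi_R=\big[C-\Sigma(s_R)\big]v_R,\qquad H\psi_R=s_R\psi_R+Gv_R . \tag{5}
$$

Here $v_R\ne0$, because $H$ has real eigenvalues. If the kernel is one-dimensional and $x_R^TL'(s_R)x_R\neq0$, the pole is simple. Normalizing $x_R^TL'x_R=-1$ then gives

$$
D^{-1}\simeq\frac{v_Rv_R^T}{s_R-s},\qquad a\simeq\frac{\alpha_Rv_R}{s_R-s},\qquad \alpha_R=v_R^T\beta(s_R)+\psi_R^Tb . \tag{6}
$$

Thus $v_R$ contains the decay couplings, $\alpha_R$ is the coupling to $J/\psi\,\gamma$, and $r_R=\alpha_Rv_{R,m}$.

For any vectors $x=(v,\psi)$ and $\tilde x=(\tilde v,\tilde\psi)$, and any $s,t$ in the lower half-plane, Eq. (4) gives

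$$
\psi^\dagger\tilde\psi-\sum_iv_i^*P^i(s,t)\,\tilde v_i=\frac{x^\dagger L(t)\tilde x-[L(s)x]^\dagger\tilde x}{s^*-t},
\qquad P^i(s,t)=\frac{\Sigma_i(t)-\Sigma_i(s)^*}{s^*-t}. \tag{7}
$$

For null vectors this is a Bell–Steinberger relation [15],

$$
\psi_R^\dagger\psi_{R'}=\sum_iv_{Ri}^*\,P^i_{RR'}\,v_{R'i},\qquad P^i_{RR'}=P^i(s_R,s_{R'}). \tag{8}
$$

We call a set of pole positions *admissible* if all the Pick matrices $P^i$ are positive definite. In that case Eq. (8) shows that $\sum_R\psi_R=0$ forces every $v_R$, and hence every $x_R$, to vanish. Therefore

$$
\sum_R\dim\ker L(s_R)\le N . \tag{9}
$$

So $N$ admissible poles need at least $N$ CDD poles. With exactly $N$, the kernels are one-dimensional and the $\psi_R$ form a basis of $\mathbb C^N$.

For $\Sigma_i=ik_i$,

$$
P^i(s,t)=\frac{i}{k_i(s)^*-k_i(t)}=\int_0^\infty dr\,\big[e^{-ik_i(s)r}\big]^*e^{-ik_i(t)r}. \tag{10}
$$

Distinct exponentials are linearly independent, so *every* set of $S$-wave poles is admissible. By Eq. (9), the $S$-wave has at most $N$ poles on the proximal sheet.

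If it has $N$, they are simple. Otherwise, say, $x_1^TL'x_1=0$, and there is a vector $x'=(v',\psi')$ with $L(s)[x_1+(s-s_1)x']=O\big((s-s_1)^2\big)$. Differentiate Eq. (7) in $t$ and in $s^*$ at $s_1$. The vectors $\psi_1,\dots,\psi_N,\psi'$ are then seen to have the same Gram matrix as the vector-valued functions

$$
v_{Ri}\,e^{-ik_i(s_R)r},\qquad \big[v_i'-irk_i'(s_1)v_{1i}\big]e^{-ik_i(s_1)r}.
$$

These $N+1$ functions are independent, which is impossible for $N+1$ vectors in $\mathbb C^N$.

Finally, Appendix B shows that an $S$-wave with $N$ resonances has no bound states below the lowest threshold if

$$
C>\operatorname{diag}(\lambda_i),\qquad \lambda_i=2\sum_R|\operatorname{Im}k_i(s_R)| . \tag{11}
$$

Its physical sheet is then free of poles.

## IV. 2-channel results

We first show what fails when there are too few channels. Up to rotations, $(H,G)$ contains $N(M+1)$ parameters. The admissible pole data reached at fixed $C$ therefore form a set of at most this dimension (see Appendix A). This set has measure zero unless $N(M+1)\ge2nN$, that is,

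$$
h\ge n-1 . \tag{12}
$$

Freeing $C$ adds $M(M+1)/2$ parameters, which does not help once $N>M(M+1)/2$. For two channels there are $3N+3$ parameters against $4N$ pole data. Already for four scalars, the 2-channel model (2) imposes a relation among the poles and residue ratios.

Line shapes require more. At each real energy, $\mathcal N$ supplies $M$ real numbers, while $f$ contains $2n$. Take any analytic family of denominators with $d$ parameters and $M<2n$. The values of $a_m$ at $d+1$ energies fill a set of dimension at most

$$
d+(d+1)(2n-1)<2n(d+1).
$$

Adding a polynomial to $f$ can produce any such values without changing its poles or residues. Reproducing all line shapes thus requires

$$
h\ge n . \tag{13}
$$

Parameter counting cannot show that these bounds are attained, since the equations are nonlinear and their solutions must be real. We prove this in the next two sections.

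## V. 3-channel results

**Result 1.** *Let $h=n-1$, and fix any real symmetric $C$ whose block $C_{mu}$ has rank $n-1$. For almost all admissible pole data there are real $H$ and $G$ such that $D^{-1}$ has simple poles at the $s_R$, with $[v_{R,m}]=w_R$. Any residues $r_R$ along these directions are obtained with $b=0$, $\beta_u=0$ and real polynomials $\beta_m$ of degree at most $2N-1$.*

For $\pi\pi$ and $K\bar K$ this is a 3-channel model. The rank condition only asks that one background term connect the third channel to a measured one.

The proof rests on the following statement, which has no exceptional cases:

> Let $M=2n-1$. For any admissible poles, any real symmetric $C$, and any $n$-dimensional complex subspaces $Y_R\subset\mathbb C^M$, Eqs. (5) have a solution with $H,G$ real and $0\ne v_R\in Y_R$.

We deform the problem to one with exactly one solution, and show that the solutions cannot all disappear on the way.

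*The deformation.* Equations (5) involve $\Sigma$ only through its values at the poles. For $0\le\tau\le1$, replace

$$
\Sigma(s_R)\to\tau\,\Sigma(s_R)+(1-\tau)\,i,\qquad C\to\tau C,\qquad Y_R\to U_R(\tau)Y . \tag{14}
$$

The reference subspace is

$$
Y=\operatorname{span}\{e_1,\ e_2+ie_3,\ \dots,\ e_{2n-2}+ie_{2n-1}\},\qquad Y\cap Y^*=\mathbb Ce_1 . \tag{15}
$$

The $U_R(\tau)$ are smooth paths of unitary matrices, with $U_R(0)=1$ and $U_R(1)Y=Y_R$.

At $\tau=0$ every Pick matrix equals $2i/(s_R^*-s_{R'})$, which is positive definite by the argument used for Eq. (10). The Pick matrices are affine in $\tau$. Hence $P^i(\tau)\ge p>0$ for some constant $p$ along the whole path.

*The space of unknowns.* Write $v_R=U_R(\tau)\hat v_R$. The unknowns are $H$, $G$ and the pairs $(\hat v_R,\psi_R)$, where $\hat v_R\in Y\setminus\{0\}$ and the $\psi_R$ are independent. Each pair is taken up to a complex factor.

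The group $O(N)$ acts freely on this set. Indeed, a rotation leaves $\hat v_R$ unchanged, so one that fixes every pair must fix the basis $\psi_R$. The quotient $\mathcal X$ is a manifold of dimension

$$
N(M+1)+2N(n+N-1)=2N(M+N). \tag{16}
$$

This equals the number of real equations in (5). They are homogeneous in each pair and covariant under rotations. They therefore define a section $F_\tau$ of a real vector bundle over $\mathcal X$ whose rank is $\dim\mathcal X$.

*No solution escapes.* Normalize $|v_R|=1$, and let $\Psi$ be the matrix with columns $\psi_R$. On any solution, Eq. (8) bounds $\Psi$ from above and gives

$$
|\Psi\xi|^2\ge p\sum_{i,R}|\xi_Rv_{Ri}|^2=p\,|\xi|^2 . \tag{17}
$$

Thus $\Psi^{-1}$ is bounded too. The first of Eqs. (5) then bounds $G$, and the second bounds $H$. The set of all zeros is compact in $\mathcal X\times[0,1]$.

*The solution at $\tau=0$.* Here $G^T\psi_R=-iv_R\in Y$. The $\psi_R$ are a basis, so $G^T$ maps $\mathbb C^N$ into $Y$. Being real, it also maps into $Y^*$. By Eq. (15), $G=g\,e_1^T$ for a real vector $g$.

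What remains is the requirement that $H-igg^T$ have the eigenvalues $s_R$. Write $\prod_R(s-s_R)=A(s)+iB(s)$ with real polynomials $A$ and $B$. In a basis where $H=\operatorname{diag}(\mu_j)$, comparing characteristic polynomials gives

$$
A(s)=\prod_j(s-\mu_j),\qquad \frac{B(s)}{A(s)}=\sum_j\frac{g_j^2}{s-\mu_j}. \tag{18}
$$

The Hermite–Biehler theorem [16] states that, when all zeros of the monic polynomial $A+iB$ lie in the lower half-plane, $A$ has simple real zeros and $B/A$ has positive residues. Equation (18) therefore fixes real $\mu_j$ and $g_j$, up to order and signs. Hence $F_0$ has exactly one zero in $\mathcal X$.

This zero is nondegenerate. The linearized first equation is

$$
\delta G^T\psi_R=-i\,\delta v_R-G^T\delta\psi_R\in Y,
$$

so $\delta G=\delta g\,e_1^T$ by the same argument. The remaining equations say that the eigenvalues of $H-igg^T$ do not move at first order. By Eq. (18), $(\delta H,\delta g)$ is then an infinitesimal rotation. Once it is removed, each $\delta x_R$ is proportional to $x_R$, so the variation vanishes in $\mathcal X$.

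*The solution at $\tau=1$.* Suppose that $F_1$ has no zero. By the transversality theorem [17], we can perturb the family slightly near its zeros, leaving it unchanged at $\tau=0$ and $1$, so that the zero set becomes a compact one-dimensional manifold. Its boundary would be the single zero of $F_0$. A compact one-dimensional manifold has an even number of boundary points, so this is impossible. The statement is proved.

To obtain Result 1, take

$$
Y_R=\{v:\ v_m\in\mathbb C\,r_R,\ v_u\ \text{arbitrary}\},
$$

which has dimension $1+h=n$. The solution could fail to be useful in two ways: a pole might have $v_{R,m}=0$, or it might not be simple. Appendix A shows that both happen only for pole data of measure zero.

It remains to choose the $\alpha_R$ in Eq. (6). By interpolation at the points $s_R$ and $s_R^*$, a real polynomial of degree at most $2N-1$ can take any complex values at the $s_R$. Since $v_{R,m}\neq0$, every choice of the $\alpha_R$ is available. This completes the proof.

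## VI. 4-channel results

With one more unmeasured channel, the background becomes arbitrary as well.

**Result 2.** *Let $h=n$. For almost all admissible pole data, and any bounded domain $\Omega\subset\mathcal C$ that contains the poles and is symmetric about the real axis, there is a denominator (2) with these pole data and the following property. Every $f:\Omega\to\mathbb C^n$ that is holomorphic apart from at most simple poles at the $s_R$, with residues along $w_R$, satisfies*

$$
f=(D^{-1}\mathcal N)_m \tag{19}
$$

*exactly, for some $b\in\mathbb R^N$ and some real $\beta$ holomorphic in $\Omega$.*

The same denominator thus serves every source, for instance the three tensor multipoles.

We first give a sufficient condition for Eq. (19). Take the measured and bare rows of $L$, and its unmeasured and bare columns:

$$
Z(s)=\begin{pmatrix}C_{mu}&-G_m^T\\-G_u&H-s\end{pmatrix}. \tag{20}
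$$

This block is a real polynomial. Suppose it has a real holomorphic right inverse in $\Omega$.

Any holomorphic function in $\Omega$ splits as $F=\mathcal RF+i\,\mathcal IF$, with $\mathcal RF$ and $\mathcal IF$ real and holomorphic. Set

$$
x(s)=\sum_R\frac{\alpha_Rx_R}{s_R-s}+\big(q_m(s),q_u(s),\phi(s)\big),
$$

with $\alpha_R$ and the holomorphic function $q_m$ chosen so that $x_m=f$. For any holomorphic $q_u$ and $\phi$, the vector $Lx$ is holomorphic. We need $\mathcal I(Lx)=0$.

In the measured and bare rows, this equates $Z\,(\mathcal Iq_u,\mathcal I\phi)$ to a known real function, and the right inverse solves it. In the unmeasured rows, the only remaining unknown term is $-k_u\,\mathcal Rq_u$. Since $k_u\ne0$ in $\Omega$, this fixes $\mathcal Rq_u$. We may take $\mathcal R\phi=0$.

Thus $Lx=(\beta(s),b(s))$ is real and holomorphic. To make $b$ constant, diagonalize $H$ and replace $b_j(s)$ by $b_j(\mu_j)$ if $\mu_j\in\Omega$, and by zero otherwise. The resulting change in $\mathcal N$ is real and holomorphic, and is absorbed in $\beta$. This gives Eq. (19).

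We now construct a model with $h=n$ for which the square matrix $Z$ is invertible throughout $\Omega$. Start from Result 1. Its block $Z_0(s)$ has $n+N$ rows and one column fewer. By Appendix A, for almost all pole data:

1. There is a vector $z\in\mathbb R^{n+N}$ with $\det[\,z\,|\,Z_0(s)\,]\equiv1$.
2. The map from $(H,G)$ to the pole data has full rank.

Add one channel, coupled so that the new column of $Z$ is $\epsilon z$. Its diagonal background $c$ is any real number. At $\epsilon=0$ this channel decouples, and $c-ik$ has no zero in $\mathcal C$.

By the second property and the implicit function theorem, an $O(\epsilon)$ change of $H$ and $G$ keeps the pole data fixed. By the first,

$$
\det Z(s)=\pm\,\epsilon\,[1+O(\epsilon)] \tag{21}
$$

uniformly on the bounded domain $\Omega$. For small $\epsilon\neq0$ this never vanishes, which proves Result 2. If the starting model satisfies Eq. (11), so does the new one for large $c$ and small $\epsilon$.

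## VII. Resonant poles and couplings

For the scalars, admissibility is automatic. Results 1 and 2 apply to any number of states, however strongly they overlap, and the amplitudes have exactly the prescribed poles on the proximal sheet.

With $2m_\pi=0.270$ GeV and $2m_K=0.995$ GeV, the four scalars of Table I give

$$
\lambda_{\pi\pi}=0.86\ \text{GeV},\qquad\lambda_{K\bar K}=0.99\ \text{GeV}. \tag{22}
$$

An effective channel with an intermediate threshold gives an intermediate value. Any $C$ with eigenvalues above 1 GeV therefore also clears the physical sheet of poles.

For the tensors, admissibility must be checked in the two measured channels. Table II lists the values of Eq. (3) at the three poles. Their imaginary parts are positive, so $P^i_{RR}>0$. The normalized matrices $\hat P_{RR'}=P_{RR'}/\sqrt{P_{RR}P_{R'R'}}$ have $|\hat P_{12}|<1$ and positive determinant.

The central poles are therefore admissible, as are all poles sufficiently close to them. In the $D$-wave we do not exclude additional proximal poles or real poles below threshold.

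**Table II.** Values of $F=5y^2-6y^3+2y^4$ at the central tensor poles, and the normalized Pick matrices. The phase is $\Phi=\arg(\hat P_{12}\hat P_{23}\hat P_{31})$.

| | $\pi\pi$ | $K\bar K$ |
|---|---|---|
| $F$ at $f_2(1270)$ | $-0.1974+0.1152i$ | $1.597+0.910i$ |
| $F$ at $f_2'(1525)$ | $-0.1380+0.0794i$ | $0.820+1.193i$ |
| $F$ at $f_2(1950)$ | $-0.0935+0.0252i$ | $-0.056+1.167i$ |
| $\lvert\hat P_{12}\rvert,\ \lvert\hat P_{13}\rvert,\ \lvert\hat P_{23}\rvert$ | 0.50, 0.57, 0.43 | 0.51, 0.45, 0.36 |
| $\Phi$ | $-59^\circ$ | $-53^\circ$ |
| $\det\hat P$ | 0.37 | 0.51 |

The third channel of Ref. [3] differs from ours in two respects. First, it is a stable $\rho\rho$ channel opening at 1524 MeV, above three of the seven poles. At those poles its $\Sigma$ is evaluated on the first sheet, where $P_{RR}<0$. Second, its $S$-wave background terms with $\pi\pi$ and $K\bar K$ are set to zero. Result 1 applies once the threshold is lowered, for example to $4m_\pi$, one such term is restored, and there is one CDD pole per resonance.

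Result 2 covers in particular

$$
f(s)=\sum_R\frac{r_R}{s_R-s}+\text{complex polynomial}. \tag{23}
$$

Such a sum is usually regarded as violating unitarity. For almost all admissible pole data it is exactly the measured part of a unitary 4-channel amplitude in $\Omega$. When only $\pi\pi$ and $K\bar K$ production is fitted, unitarity alone thus gives no reason to prefer one set of scalar poles and residues to another. Any preference comes from the data, from restrictions on the numerator, or from information about the other channels.

We turn to the couplings. Reference [3] finds that the $f_0(1710)$ residues exceed those of the $f_0(1500)$ by factors of about three in $\pi\pi$ and eight in $K\bar K$. Residues are products of production and decay couplings. One might hope that unitarity and the interference between overlapping states would separate the two factors, but they do not.

**Result 3.** *Take any $S$-wave poles and nonzero residues, and any line shape in $\Omega$ that has them as its only singularities. For all complex $\alpha_1,\dots,\alpha_N$ of sufficiently large modulus, there is a model with $h=N+n$ that reproduces the line shape exactly and has these production couplings. It has no other proximal poles and none on the physical sheet. In particular, $\alpha_{f_0(1710)}/\alpha_{f_0(1500)}$ can take any nonzero value.*

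To prove this, give each resonance its own bare state and its own unmeasured channel, with a large diagonal background $c$. The pole condition is

$$
\mu_R-s_R=\frac{g_R^2}{c-ik(s_R)} .
$$

Both $-s_R$ and $1/(c-ik)$ have positive imaginary parts. This equation therefore determines $g_R^2>0$ and a real $\mu_R$ as smooth functions of $s_R$. The null vector $(v,\psi)$ of this block has the nonreal ratio $\psi/v=(c-ik)/g_R$.

Next, couple the measured channels to $n$ further unmeasured ones through a background block $\epsilon\,\mathbb 1$, with $\epsilon\neq0$ small and diagonal backgrounds $c$. Call $W(s)$ the measured block of $(C-ik)^{-1}$ for these $2n$ channels. Its imaginary part is positive definite in $\mathcal C$, so it is invertible.

Now couple the measured channels to the $R$th private channel through a small background vector $\eta_R\in\mathbb R^n$, and to the $R$th bare state through a small $\zeta_R\in\mathbb R^n$. At first order the poles do not move, and

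$$
v_{R,m}=W(s_R)\,(\psi\,\zeta_R-v\,\eta_R). \tag{24}
$$

Since $\psi/v$ is not real, this is a bijection from $\mathbb R^{2n}$ to $\mathbb C^n$. By the inverse function theorem, all sufficiently small $v_{R,m}$ occur with the poles held fixed. We choose $v_{R,m}=r_R/\alpha_R$.

The unmeasured columns of $Z$ form a constant block-triangular matrix with diagonal blocks $\epsilon\,\mathbb 1$ and $-\operatorname{diag}(g_R)$. Hence $Z$ has a constant real right inverse, and the argument of Section VI reproduces the line shape. Equation (11) holds for large $c$. This proves Result 3.

In these models the resonances decay mostly into unmeasured channels, which other experiments can exclude. The residue ratios of Ref. [3] are unaffected. Turning them into an ordering of glueball content requires such outside information, for example the visible branching fraction of the $f_0(1500)$.

## VIII. Summary

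We have determined how many unmeasured channels a unitary description of production amplitudes needs. With $n$ measured channels and one CDD pole per resonance, the number is $n-1$ for poles and residues, and $n$ for complete line shapes.

For $J/\psi\to\gamma\pi\pi$ and $\gamma K\bar K$, this gives conditions under which the single effective channel assumed in Ref. [3] places no restriction on poles and residues. It also shows that a second effective channel is needed to free the background. In the $S$-wave, the number of CDD poles bounds the number of resonances, and Eq. (11) excludes poles on the physical sheet.

These are existence results. The first two omit a set of pole data of measure zero, which can be approximated arbitrarily well. We do not bound the size of the numerators or control them outside $\Omega$, and Result 2 does not cover threshold cusps inside the fit region. Whether the poles in Table I move when these amplitudes are used can only be decided by a new fit.

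## Appendix A: Exceptional pole data

Fix $C$. Let $\mathcal S$ be the real-analytic set of solutions $(H,G,s_R,[x_R])$ of Eqs. (5) with $N$ admissible poles. We use two standard facts [18]. Such sets are countable unions of analytic manifolds. Analytic maps do not raise their dimension, and preserve it when the fibers are countable.

For given $(H,G)$, the zeros of $\det L$ are isolated, since there are none in the upper half of $\mathcal C$. The kernels are one-dimensional by Eq. (9). The projection of $\mathcal S$ to $(H,G)$ therefore has countable fibers. Moreover, $O(N)$ acts freely on $\mathcal S$ and leaves $s_R$ and $[v_R]$ unchanged.

Consider a rotation-invariant subset of $\mathcal S$ whose projection has codimension $q$. The values $(s_R,[v_R])$ that it produces form a set of dimension at most

$$
N(M+1)-q . \tag{A1}
$$

The case $q=0$ was used in Section IV. From now on $M=2n-1$, so the bound is $2nN-q$.

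*Decoupled poles.* Suppose exactly $j\ge1$ poles have $v_{R,m}=0$. For these, the measured rows of Eq. (5) read $G_m^T\psi_R=C_{mu}v_{R,u}$. Since $C_{mu}$ has a real left inverse, $v_{R,u}=T\psi_R$ for a single real matrix $T$. Then

$$
(H-G_uT)\psi_R=s_R\psi_R .
$$

The $2j$ vectors $\psi_R,\psi_R^*$ are thus eigenvectors of one real matrix with distinct eigenvalues, and are independent.

We count these configurations by choosing the $j$ poles and their null vectors first. The $s_R$ contribute $2j$ real parameters, the $[v_{R,u}]$ contribute $2(n-2)j$, and the $\psi_R$ contribute $2Nj$. Equation (8) fixes $\psi_R^\dagger\psi_{R'}$. For $R\ne R'$, the symmetry of $L$ also fixes

$$
\psi_R^T\psi_{R'}=-\frac{v_R^T[\Sigma(s_R)-\Sigma(s_{R'})]v_{R'}}{s_R-s_{R'}} .
$$

These are $j(2j-1)$ independent linear conditions on the Gram matrix of the independent real vectors $\operatorname{Re}\psi_R,\operatorname{Im}\psi_R$.

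Equations (5) then prescribe $G^T$ and $H$ on the span of these $2j$ vectors. This imposes $2jM$ conditions on $G$, and $2jN-j(2j-1)$ on the symmetric matrix $H$. Subtracting parameters from conditions,

$$
q\ge2jM-2j-2(n-2)j=2nj .
$$

The directions $w_R$ of the decoupled poles are arbitrary, which adds $2(n-1)j$ dimensions. The affected pole data have dimension at most $2nN-2j$, and hence measure zero.

With these data removed, the $[v_R]$ determine the $w_R$. For the next two cases it is therefore enough to show that $q\ge1$.

*Multiple poles.* Consider the subset where $x_R^TL'x_R=0$ for some $R$. Vary $L(s_R)x_R=0$ along it, and multiply by $x_R^T$. The terms with $\delta s_R$ and $\delta x_R$ drop out, leaving

$$
\psi_R^T\,\delta H\,\psi_R=2\,\psi_R^T\,\delta G\,v_R .
$$

Since $\psi_R\neq0$, this is a nontrivial condition on $(\delta H,\delta G)$. Thus $q\ge1$.

*The additional column.* The linear map $z\mapsto\det[\,z\,|\,Z_0(s)\,]$ takes values in the real polynomials of degree at most $N$. Its failure to be onto is an algebraic, rotation-invariant condition on $(H,G)$. One example where it is onto therefore gives $q\ge1$.

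Take $G_u=0$ and $H=\operatorname{diag}(\mu_l)$ with distinct entries. Let $\ell\ne0$ span the kernel of $C_{mu}^T$, and choose $G_m$ so that no component of $G_m\ell$ vanishes. For $z=(z_m,z_b)$, the determinant is a nonzero constant times

$$
\prod_l(\mu_l-s)\left[\ell^Tz_m+\sum_l\frac{(G_m\ell)_l\,z_{b,l}}{\mu_l-s}\right].
$$

By partial fractions, this produces every real polynomial of degree at most $N$. This establishes the first property used in Section VI.

*Rank.* Near a solution with simple poles and $v_{R,m}\ne0$, the pole data are analytic functions of $(H,G)$. Countably many neighborhoods cover all such solutions. By Sard's theorem [17], the critical values have measure zero. This establishes the second property.

## Appendix B: Absence of bound states

Consider the $S$-wave with $N$ resonances, and let $s_0$ be the lowest threshold. For real $s<s_0$ on the physical sheet, $-\Sigma_i=\sqrt{4m_i^2-s}>0$. Therefore

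$$
L(s)>L_0\equiv\begin{pmatrix}C&-G^T\\-G&H-s_0\end{pmatrix},
$$

and it suffices to prove $L_0\ge0$.

The $\psi_R$ are a basis, so any vector can be written as $x=(e,0)+\sum_R\xi_Rx_R$. Abbreviate $k_{Ri}=k_i(s_R)$. Equation (5) gives $L_0x_R=\big(ik_Rv_R,\,(s_R-s_0)\psi_R\big)$, and Eq. (10) gives

$$
ik_{R'i}+(s_{R'}-s_0)P^i_{RR'}=\big[k_{Ri}^*k_{R'i}+4m_i^2-s_0\big]P^i_{RR'} .
$$

Define $\chi^i_R=k_{Ri}v_{Ri}\xi_R$ and $Q_i=\chi^{i\dagger}P^i\chi^i$. Using Eq. (8) and dropping the nonnegative term proportional to $4m_i^2-s_0$,

$$
x^\dagger L_0x\ge e^\dagger Ce+\sum_i\Big[Q_i-2|e_i|\,\Big|\sum_R\chi^i_R\Big|\Big]. \tag{B1}
$$

Now multiply $(k_{Ri}^*-k_{R'i})P^i_{RR'}=i$ by $[(P^i)^{-1}]_{R'R}$ and sum over $R$ and $R'$. This shows that the entries of $(P^i)^{-1}$ add up to $\lambda_i$. The Cauchy–Schwarz inequality then gives $|\sum_R\chi_R^i|^2\le\lambda_iQ_i$.

Each bracket in Eq. (B1) is therefore at least $-\lambda_i|e_i|^2$, and

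$$
x^\dagger L_0x\ge e^\dagger\big[C-\operatorname{diag}(\lambda_i)\big]e\ge0
$$

whenever Eq. (11) holds.

## References

[1] C. J. Morningstar and M. Peardon, Phys. Rev. D **60**, 034509 (1999); L.-C. Gui *et al.*, Phys. Rev. Lett. **110**, 021601 (2013).

[2] M. Ablikim *et al.* (BESIII), Phys. Rev. D **92**, 052003 (2015); **98**, 072003 (2018).

[3] A. Rodas, A. Pilloni, M. Albaladejo, C. Fernández-Ramírez, V. Mathieu and A. P. Szczepaniak (JPAC), Eur. Phys. J. C **82**, 80 (2022), arXiv:2110.00027.

[4] A. V. Sarantsev, I. Denisenko, U. Thoma and E. Klempt, Phys. Lett. B **816**, 136227 (2021), arXiv:2103.09680.

[5] I. Danilkin, D. Baron, E. Passemar and M. Vanderhaeghen, arXiv:2611.24694.

[6] S. Ropertz, C. Hanhart and B. Kubis, Eur. Phys. J. C **78**, 1000 (2018).

[7] N. Hüsken, E. S. Swanson and A. Szczepaniak, arXiv:2601.09844.

[8] L. Baratchart, P. Enqvist, A. Gombani and M. Olivi, *Minimal symmetric Darlington synthesis*, arXiv:1105.0611.

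[9] J. A. Ball, I. Gohberg and L. Rodman, *Interpolation of Rational Matrix Functions* (Birkhäuser, 1990).

[10] L. A. Heuser, G. Chanturia, F.-K. Guo, C. Hanhart, M. Hoferichter and B. Kubis, arXiv:2403.15539.

[11] A. Švarc, arXiv:2611.04542.

[12] R. W. Brockett and C. I. Byrnes, IEEE Trans. Autom. Control **26**, 271 (1981).

[13] L. Castillejo, R. H. Dalitz and F. J. Dyson, Phys. Rev. **101**, 453 (1956).

[14] I. J. R. Aitchison, Nucl. Phys. A **189**, 417 (1972).

[15] J. S. Bell and J. Steinberger, in *Proceedings of the Oxford International Conference on Elementary Particles* (1965), p. 195.

[16] B. Ya. Levin, *Distribution of Zeros of Entire Functions* (AMS, 1980), Ch. VII.

[17] V. Guillemin and A. Pollack, *Differential Topology* (Prentice-Hall, 1974), Chs. 1 and 2.

[18] E. Bierstone and P. D. Milman, Publ. Math. IHÉS **67**, 5 (1988).
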